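\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}

\title{Large Independent Sets in Triangle-free Cubic Graphs: Beyond $3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cames van Batenburg, Goedgebeur and Joret showed that a triangle-free subcubic graph on $n$ vertices has independence number at least $\frac38 n$ unless it contains one of six small graphs. We prove that every connected triangle-free subcubic graph has independence number at least $\frac{1}{13}(5n-\tau-2)$, where $\tau$ is the least number of edges meeting all $5$-cycles. This exceeds $\frac38 n$ whenever $\tau<\frac n8-2$, and the threshold is optimal up to the additive constant. For graphs with no triangle and no $5$-cycle we obtain the sharp bound $\frac5{13}n$. In particular, the minimum independence ratio of subcubic graphs of girth at least $6$ is exactly $\frac5{13}$, and the same holds for girth at least $7$.
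\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $n(G)$, $m(G)$ and $\alpha(G)$ for the number of vertices, the number of edges and the independence number of $G$, and omit $G$ when it is clear. A graph is \emph{subcubic} if all its degrees are at most $3$, and \emph{cubic} if they all equal $3$.

Staton~\cite{S} proved that triangle-free subcubic graphs satisfy $\alpha\ge\frac5{14}n$. Fraughnaugh and Locke~\cite{FL} obtained $\frac{11}{30}n-\frac2{15}$ for connected graphs, and Heckman and Thomas~\cite{HT} obtained $\frac38n$ for planar graphs. The next theorem, conjectured in~\cite{FL}, removes the planarity assumption.

\begin{theorem}[Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ}]\label{th:CGJ}
A triangle-free subcubic graph satisfies $\alpha\ge\frac38n$ if it has none of the six graphs $F_{11}$, $F_{14}^{(1)}$, $F_{14}^{(2)}$, $F_{19}^{(1)}$, $F_{19}^{(2)}$, $F_{22}$ as a subgraph. In particular, these six are the only $2$-connected triangle-free subcubic graphs with $\alpha<\frac38n$.
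\end{theorem}

We call the six graphs \emph{forbidden}. The subscript gives the order, and the independence numbers are $4,5,5,7,7,8$. Those of even order are cubic, and the others have exactly one vertex of degree $2$.

Theorem~\ref{th:CGJ} is tight for infinitely many $3$-connected graphs of girth $5$. Less was known for larger girth. Let $i(g)$ be the infimum of $\alpha/n$ over subcubic graphs of girth at least $g$. Pirot and Sereni~\cite{PS} gave the lower bounds $\frac{11}{30}$ for $i(6)$ and roughly $0.381$ for $i(7)$, and Theorem~\ref{th:CGJ} raises the first to $\frac38$. The upper bound $\frac5{13}\approx0.3846$ for both comes from the following result of an exhaustive computer search.

\begin{theorem}[{\cite[Section 1]{CGJ}}]\label{th:small}
Every cubic graph of girth at least $6$ with at most $40$ vertices satisfies $\alpha\ge\frac5{13}n$. Equality holds for two graphs of girth $7$ on $26$ vertices.
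\end{theorem}

We show that the ratio can fall below $\frac5{13}$ only because of $5$-cycles, and we determine the rate at which they can lower it. Let $\tau(G)$ be the minimum size of a set of edges meeting every $5$-cycle of $G$.

\begin{theorem}[Main theorem]\label{th:main}
Every connected triangle-free subcubic graph $G$ on $n$ vertices satisfies
\[
\alpha(G)\ge\frac{5n-\tau(G)-2}{13}.
\]
If $\tau(G)=0$ or $G$ is not cubic, then $\alpha(G)\ge\frac1{13}(5n-\tau(G))$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every subcubic graph with no triangle and no $5$-cycle satisfies $\alpha\ge\frac5{13}n$. Consequently, $i(6)=i(7)=\frac5{13}$.
\end{corollary}

No subgraph has to be excluded in Theorem~\ref{th:main}. It improves on Theorem~\ref{th:CGJ} for every connected graph with $\tau<\frac n8-2$.

The following graphs, a cyclic version of the chains built by $8$-augmentation in~\cite{HT,CGJ}, show that no improvement is possible for $\tau\le\frac n8$. For large $k$, take hexagons $a_jb_jc_jd_je_jf_j$ and disjoint edges $p_jq_j$, with $j\in\mathbb Z_k$. Add the paths $b_jp_ja_{j+1}$ and $d_jq_jc_{j+1}$ and the edge $f_je_{j+1}$. The result is a connected triangle-free cubic graph on $8k$ vertices. Each of its $5$-cycles contains an edge $b_jc_j$, so $\tau\le k$. An independent set containing $b_j,d_j,f_j$ or $a_{j+1},c_{j+1},e_{j+1}$ misses both $p_j$ and $q_j$, and it cannot contain both triples. Hence $\alpha\le3k$. These graphs also show that the coefficient of $\tau$ in Theorem~\ref{th:main} is optimal.

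\subsection*{Proof approach}

Let $\GG$ be the class of subcubic graphs with no triangle and no $5$-cycle. In this paper, a graph is \emph{critical} if it is connected and the deletion of any edge increases its independence number. For a subcubic graph $G$, put
\[
s(G):=13\alpha-5n,\qquad d(G):=3n-2m,\qquad \rho(G):=s(G)-d(G)+3.
\]
If the minimum degree is at least $2$, then $d(G)$ is the number of vertices of degree $2$.

\begin{theorem}[Main technical theorem]\label{th:tech}
Every critical graph $G\in\GG$ satisfies $\rho(G)\ge\max\{0,\,3-d(G)\}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Delete edges for as long as this leaves $\alpha$ unchanged. Each component of the resulting graph is critical, and so satisfies $s=\rho+d-3\ge0$. Summing gives $\alpha\ge\frac5{13}n$. The upper bound on $i(6)$ and $i(7)$ is in Theorem~\ref{th:small}.
\end{proof}

The constant $3$ in $\rho$ is chosen so that a critical subgraph attached by at least three edges causes no loss in an induction. This gives a short proof that $\rho\ge0$ for noncubic graphs, together with strong restrictions on the case of equality. For cubic graphs we must gain three more units. We first show that subgraphs with few attaching edges have a surplus. We then put alternate vertices of a shortest even cycle into the independent set.

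Independence packings and the use of a shortest even cycle, including the crossing argument for its shortcuts, are taken from~\cite{CGJ}, which builds on~\cite{FL,HT}. We also use Theorem~\ref{th:CGJ} as a tool. Theorem~\ref{th:small} is the only computer-assisted ingredient. The lower bound needs it once, for a graph on at most $34$ vertices.

\subsection*{Paper organization}

Section~\ref{sec:critical} collects facts about critical graphs, and Section~\ref{sec:noncubic} treats the noncubic ones. Theorem~\ref{th:tech} is proved in Section~\ref{sec:cubic}, and Theorem~\ref{th:main} in Section~\ref{sec:five}. Section~\ref{sec:conclusion} discusses stronger statements that we do not prove.

\section{Critical graphs}\label{sec:critical}

The following facts are standard; see~\cite{L} and~\cite[Section 2]{CGJ}. Part (c) is the form of the decomposition along $2$-cutsets used in~\cite[Section 4.1]{CGJ}.

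\begin{lemma}\label{le:standard}
\leavevmode
\begin{enumerate}
\item[(a)] A critical graph with at least three vertices is $2$-connected, is not bipartite, and has no clique cutset. Each of its vertices is avoided by some maximum independent set.
\item[(b)] Subdividing an edge of a graph twice increases $\alpha$ by $1$. If the graph is critical and has at least three vertices, it stays critical.
\item[(c)] Suppose that a critical graph $G$ has an edge cut of size $2$ with at least three vertices on each side. Then the sides can be named $C_0,C_1$, and the edges $x_0x_1,y_0y_1$ with $x_i,y_i\in V(C_i)$ distinct and nonadjacent, so that the following holds. The graph $G_0$ obtained from $C_0$ by adding a vertex adjacent to $x_0$ and $y_0$ is critical, so is $G_1:=C_1+x_1y_1$, and $\alpha(G)=\alpha(G_0)+\alpha(G_1)$.
\end{enumerate}
\end{lemma}

Subdividing an edge twice thus increases $s$, $d$ and $\rho$ by $3$, $2$ and $1$, respectively. It does not change
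\begin{equation}\label{eq:kappa}
\kappa(G):=8\alpha-3n-d=\tfrac1{13}\bigl(8\rho+(n-5d)-24\bigr).
\end{equation}
By Theorem~\ref{th:CGJ}, a $2$-connected triangle-free subcubic graph has $\kappa\ge-d$ unless it is forbidden, in which case $\kappa=-2$. We also record that $\rho(K_1)=8$, $\rho(K_2)=2$, and $\rho(C_n)=\frac12(n-7)$ for odd $n$.

An \emph{independence packing} of a graph $R$ is a family of vertex-disjoint critical subgraphs, called \emph{parts}, that cover $V(R)$ and whose independence numbers add up to $\alpha(R)$. One is obtained by deleting edges as in the proof of Corollary~\ref{cor:main}. When we speak of the parts of $R$, we fix such a packing. Edges of $R$ in no part are \emph{spare}. Note that $s(R)$ is the sum of $s(B)$ over the parts $B$.

A \emph{terminal} of a subgraph $B$ of $G$ is a vertex of $B$ with smaller degree in $B$ than in $G$. A set of vertices is \emph{blocking} in $B$ if it meets every maximum independent set of $B$. Such sets are called destabilisers in~\cite{B}.

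\begin{lemma}\label{le:terminals}
If $B\ne G$ is a nonempty subgraph of a critical graph $G$, then its terminals form a blocking set in $B$.
\end{lemma}
\begin{proof}
Choose an edge $e\notin E(B)$ with an end in $B$, and an independent set $J$ of $G-e$ of size $\alpha(G)+1$. If a maximum independent set of $B$ had no terminal, substituting it for $J\cap V(B)$ would give an independent set of $G$ of size at least $|J|$.
\end{proof}

\begin{lemma}\label{le:pair}
Let $B\in\GG$ be critical, and let $x,y$ be vertices of degree $2$ that form a blocking set. Joining $x$ to $y$ by a new path of length $4$ gives a noncubic critical graph $F\in\GG$ with $\rho(F)=\rho(B)-3$.
\end{lemma}
\begin{proof}
Add a vertex $z$ adjacent to $x$ and $y$. This does not change $\alpha$, so deleting an edge of $B$ still increases $\alpha$. So does deleting $zx$, because some maximum independent set of $B$ avoids $y$, and likewise for $zy$. The new graph is therefore critical, and its value of $\rho$ is $\rho(B)-4$. It has no clique cutset, so $x$ and $y$ are nonadjacent. Now subdivide $zx$ twice. All new cycles have length at least $6$.
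\end{proof}

We need one more property of the forbidden graphs.

\begin{lemma}\label{le:forbidden}
We have $\tau(F_{11})\ge3$, and $\tau\ge4$ for the other five forbidden graphs.
\end{lemma}
\begin{proof}
We list five $5$-cycles of $F_{11}$ and at least seven of each other graph, using each edge at most twice.

The graphs $F_{14}^{(1)}$ and $F_{22}$ are the generalized Petersen graphs $P(7,2)$ and $P(11,2)$. Take the rotations of a $5$-cycle with two outer edges.

The graph $F_{11}$ consists of the cycle $1234$ and the paths $1ab3$, $2cd4$, $axc$, $byd$, $xzy$. Take $1ab32$, $2cd41$, $xabyz$, $xcdyz$, $yb34d$.

The graph $F_{14}^{(2)}$ consists of the cycle $12345678$ and the paths $1abcd8$, $b3$, $c6$, $2e5$, $4f7$, $de$, $af$. Take $123ba$, $876cd$, $12ed8$, $87fa1$, $2345e$, $7654f$, $ab34f$, $dc65e$.

Each $F_{19}^{(i)}$ consists of the cycles $a_1\dots a_5$, $b_1\dots b_5$ and $h_1\dots h_6$, the edges $a_1h_5$, $a_2h_3$, $a_5h_1$, $b_1h_6$, $b_2h_2$, $b_5h_4$, and a path $xzy$ whose ends are matched to $a_3,a_4$ and to $b_3,b_4$. Take the first two cycles, the two $5$-cycles through $z$, and $a_1a_2h_3h_4h_5$, $a_1a_5h_1h_6h_5$, $b_1b_2h_2h_1h_6$, $b_1b_5h_4h_5h_6$.
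\end{proof}

\section{Noncubic critical graphs}\label{sec:noncubic}

\begin{proposition}\label{pr:noncubic}
Let $G\in\GG$ be critical and not cubic. Then $\rho(G)\ge0$. If $\rho(G)=0$, then $n(G)\le5d(G)-28$. If $\rho(G)=0$ and $d(G)\le10$, then $G$ is $C_7$ or has an even cycle of length at most $8$.
\end{proposition}

A critical graph in $\GG$ with $\rho=0$ contains an odd cycle, and so has at least seven vertices. Hence the proposition implies, for noncubic critical graphs in $\GG$, that
\begin{equation}\label{eq:seven}
\text{if $\rho=0$ then $d\ge7$, with equality only for $C_7$.}
\end{equation}

\subsection{Reductions}

Let $G\in\GG$ be critical. For a subgraph or vertex set $B$ of $G$, let $d_G(B):=\sum_{v\in B}(3-\deg_Gv)$. Its \emph{excess} is $\ex_G(B):=n(B)-5d_G(B)$. The excesses of the classes of a partition of $V(G)$ add up to $n(G)-5d(G)$. For a subgraph $B$, let also
\[
\partial_G(B):=d(B)-d_G(B),\qquad \val_G(B):=s(B)-d_G(B)=\rho(B)+\partial_G(B)-3.
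\]
Thus $\partial_G(B)$ counts the ends in $B$ of edges of $G$ that are not in $B$. We call $\val_G(B)$ the \emph{value} of $B$.

If $X$ is independent, then $\alpha(G)\ge|X|+\alpha(G-N[X])$, where $N[X]$ is the closed neighborhood of $X$. Summing over the parts $B$ of $G-N[X]$, we can write this as
\begin{equation}\label{eq:reduce}
\rho(G)\ge3+13|X|-5|N[X]|-d_G(N[X])+\sum_B\val_G(B).
\end{equation}
The two sides differ by $13\bigl(\alpha(G)-|X|-\alpha(G-N[X])\bigr)$. Moreover, $\sum_B\partial_G(B)$ equals the number of edges leaving $N[X]$ plus twice the number of spare edges.

\begin{lemma}\label{le:types}
Assume that Proposition~\ref{pr:noncubic} holds for graphs with fewer vertices than $G$, and that $N[X]$ contains a vertex of degree $3$. Then every part $B$ of $G-N[X]$ has value at least $2$ or appears in the following table.
\[
\begin{array}{l|cccc}
 &\partial_G(B)&\rho(B)&\val_G(B)&\ex_G(B)\\ \hline
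\text{tight}&3&0&0&\le-13\\
\text{type I}&4&0&1&\le-8\\
\text{type II }(B=K_2)&2&2&1&-8\\
\text{type III}&3&1&1&n(B)-5d(B)+15
\end{array}
\]
A tight part contains at least four vertices of degree $2$ in $G$.
\end{lemma}
\begin{proof}
By $2$-connectivity, at least two edges leave $V(B)$. If $\partial_G(B)\ge3$ or $n(B)\le2$, the assertions follow from the definitions, the proposition and~\eqref{eq:seven}.

Otherwise $B$ has exactly two terminals, both of degree $2$ in $B$, and they are blocking by Lemma~\ref{le:terminals}. The $k$ vertices outside $B$ have degree sum at least $2k+1$, so they span at least $k$ edges, and hence $k\ge4$. The graph $F$ of Lemma~\ref{le:pair} thus has fewer vertices than $G$. Therefore $\rho(B)=\rho(F)+3\ge3$, and $\val_G(B)\ge2$.
\end{proof}

Suppose that $G$ has a vertex of degree $3$. A \emph{thread} is a component of the subgraph induced by the vertices of degree $2$. It is \emph{odd} or \emph{even} according to its number of vertices. By Lemma~\ref{le:standard}(a), a thread has two distinct nonadjacent neighbors.

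To \emph{reduce} an odd thread $U$ with $2j+1$ vertices, we take for $X$ its independent subset of size $j+1$. Then $N[X]=N[U]$ is left by four edges, so $\sum_B\partial_G(B)$ is even and at least $4$. We have
\begin{equation}\label{eq:odd}
\rho(G)\ge j+\sum_B\val_G(B),\qquad \ex_G(N[U])\le-2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:noncubic}]
We use induction on $n(G)$. The statement holds for $K_1$, $K_2$ and odd cycles. So we may assume that $G$ has a vertex of degree $3$ and that $\rho(G)\le0$.

\medskip\noindent\textbf{Case 1: $G$ has an odd thread.}
Reduce it. By~\eqref{eq:odd}, we have $\rho(G)=0$ and $j=0$, and all parts are tight. By parity there are at least two parts, so $n-5d\le-2-2\cdot13=-28$.

\medskip\noindent\textbf{Case 2: All threads are even, and the threads adjacent to some vertex $b$ of degree $3$ have at least four vertices in total.}
There is a path consisting of $b$ and four vertices of degree $2$, with $b$ as an end or as the center. Let $X$ consist of its second and fourth vertices. Then $N[X]$ is the vertex set of the path. It has excess $-15$ and is left by three edges. Inequality~\eqref{eq:reduce} reads $\rho(G)\ge\sum_B\val_G(B)$. Hence $\rho(G)=0$, all parts are tight, and $n-5d\le-15-13=-28$.

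\medskip
We check the last assertion in these two cases. If $d(G)\le10$, there are exactly two parts in Case 1 and one in Case 2, and each has $d\le10$. By induction we may assume that they are all $7$-cycles. One of them receives two edges from vertices of $N[X]$ that are at distance at most $2$ in $G[N[X]]$. So two of its vertices are joined by a path of length at most $4$ through $N[X]$. This path and the $7$-cycle form two further cycles, whose total length is odd and at most $15$. The odd one has length at least $7$, so the even one has length at most $8$.

\medskip\noindent\textbf{Case 3: Neither of the above.}
Now $G$ is obtained from a $2$-connected cubic graph $H$ by subdividing twice each edge of a nonempty matching $M$. The graph $H$ is triangle-free, since a triangle would give a cycle of length $3$ or $5$ in $G$. We derive a contradiction from the following statement.
\begin{equation}\label{eq:claim}
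\parbox{0.82\textwidth}{If $B$ is a critical subgraph of $G$ with $\partial_G(B)=3$ and $\rho(B)\le1$, then $\rho(B)=1$ and $n(B)-5d(B)\le-10$.}
\end{equation}

We prove~\eqref{eq:claim} by induction on $n(B)$. We have $3\le n(B)<n(G)$, and $B$ has three terminals $t_1,t_2,t_3$. It is not a cycle, because $H$ is triangle-free. A thread of $B$ consists of terminals and whole threads of $G$, so it is odd exactly when it contains an odd number of terminals. Let $U$ be an odd thread of $B$, containing $t_1$ say, and reduce it in $B$. The values in $B$ of the parts add up to at most $\rho(B)\le1$.

A part $A$ containing no $t_i$ has $\partial_G(A)=\partial_B(A)$. By induction it is not tight, and if it has type III then $\ex_B(A)\le5$. In particular, at most two parts are tight.

If some part has type I or II, then $\rho(B)=1$ and all other parts are tight. So $n(B)-5d(B)\le-2-8$, as required. Otherwise all parts have $\partial_B=3$. Their number is even and at most $3$, so there are two parts and one spare edge. If one of the parts contains no $t_i$, then it has type III and the other is tight. So $\rho(B)=1$ and $n(B)-5d(B)\le-2+5-13$, as required.

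We may therefore assume that $B-N[U]$ has two parts $A_2\ni t_2$ and $A_3\ni t_3$. As $B$ is $2$-connected, the spare edge joins them, and each sends two edges to $N[U]$. Let $U'$ be the thread of $B$ containing $t_2$. Since $A_2$ has minimum degree $2$, it contains $N[U']$. So $U'$ has just one terminal and is odd. Arguing in the same way for $U'$, we may assume that $B-N[U']$ consists of two parts $A_1'\supseteq N[U]$ and $A_3'\ni t_3$ joined by a single edge. The graph $A_3$ is $2$-connected, avoids $N[U']$ and contains $t_3$, so it lies in $A_3'$. Then two edges join $A_3'$ to $A_1'$, a contradiction. This proves~\eqref{eq:claim}.

Now let $X=\{u\}$, where $u$ has degree $2$ in $G$. Three edges leave $N[u]$, and~\eqref{eq:reduce} reads $\rho(G)\ge-1+\sum_B\val_G(B)$. No part is tight, by~\eqref{eq:claim}. Hence $\rho(G)=0$ and there is a single part, which has type III by parity. Its excess is at most $5$ and that of $N[u]$ is $-7$, so $n-5d\le-2$. By~\eqref{eq:kappa}, $\kappa(H)=\kappa(G)\le-2$. Thus $H$ is a cubic forbidden graph, and $s(H)\ge-6$. From $0=\rho(G)=s(H)+3+|M|$ we get $|M|\le3$. But $M$ meets every $5$-cycle of $H$, contrary to Lemma~\ref{le:forbidden}.
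\end{proof}

\subsection{Few vertices of degree $2$, and small blocking sets}

From now on the first assumption of Lemma~\ref{le:types} always holds.

\begin{lemma}\label{le:few}
Let $B\in\GG$ be critical, with $\rho(B)=1$ and $d(B)\le7$, and let $U$ be an odd thread of $B$.
\begin{enumerate}
\item[(a)] At least one of the following holds.
\begin{itemize}
\item $U$ is a single vertex $u$, and $B-N[u]$ is critical with $\rho=0$, $d=d(B)+3$ and $\alpha=\alpha(B)-1$.
\item Some part $A$ of $B-N[U]$ has $\rho(A)=1$ and $3\le d(A)\le d(B)-2$.
\end{itemize}
\item[(b)] $d(B)\ge5$.
\item[(c)] If $d(B)=5$, then $B$ has a cycle of length at most $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Reduce $U$. At most six vertices of degree $2$ lie outside $U$, so at most one part is tight. If there is one, then by parity there is also a part $A$ of type III, and $d(A)=3+d_B(A)\le3+(d(B)-5)$. If there is none, then there is a single part, it has type I, and no edge is spare. In this case $j=0$ and equality holds in~\eqref{eq:odd}, which gives the first outcome.

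(b) If $d(B)\le4$, the first outcome holds, and $B-N[u]=C_7$ by~\eqref{eq:seven}. Four vertices of this cycle have a neighbor in $N(u)$. Two of them are adjacent, which gives a cycle of length $3$ or $5$.

(c) By (b), applied to $A$, the second outcome is impossible. So $n(B)\le3+5\cdot8-28=15$. As $s(B)=3$, we have $n(B)\equiv2\pmod{13}$, and hence $n(B)=15$. Thus $B$ has $20$ edges and $35$ paths of length $2$. It has $\sum_{xy\in E(B)}(\deg x-1)(\deg y-1)\ge4\cdot20-2\cdot10=60$ paths of length $3$. Since $20+35+60>\binom{15}2$, two paths of length at most $3$ have the same ends.
\end{proof}

Together with~\eqref{eq:seven}, part (b) gives the following bounds for critical graphs in $\GG$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&\ge7\\ \hline
s\text{ is at least}&0&0&2&2&3&4&d-3
\end{array}
\end{equation}

\begin{lemma}\label{le:blocking}
Let $B\in\GG$ be critical, and let $T$ be a blocking set of vertices of degree $2$.
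\begin{enumerate}
\item[(a)] If $|T|=2$, then $\rho(B)\ge3$.
\item[(b)] If $|T|=3$ and $T$ is independent, then $\rho(B)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{le:pair} and Proposition~\ref{pr:noncubic}.

For (b), suppose that $\rho(B)=0$. Write $T=\{t_1,t_2,t_3\}$ and $a=\alpha(B)$. By (a), for each $i$ there is a maximum independent set $I_i$ meeting $T$ only in $t_i$. Take a second copy $B'$ of $B$, whose vertices and subsets we mark with primes. Add a hexagon with edges $p_ip_j'$ for $i\ne j$, and add the edges $t_ip_i$ and $t_i'p_i'$. Call the result $F$. Every new cycle has length at least $6$, so $F\in\GG$.

An independent set with three vertices on the hexagon avoids $T$ or $T'$. Hence $\alpha(F)\le2a+2$. On the other hand, $F-e$ has an independent set of size $2a+3$ for every edge $e$. Up to symmetry there are three cases.
\begin{itemize}
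\item If $e\in E(B)$, take $a+1$ vertices of $B-e$ together with $\{p_1',p_2',p_3'\}\cup(I_1'\setminus\{t_1'\})$.
\item If $e=t_1p_1$, take $I_1\cup\{p_1,p_2,p_3\}\cup I_1'$.
\item If $e=p_1p_2'$, take $I_3\cup\{p_1,p_2,p_2'\}\cup I_3'$.
\end{itemize}
So $F$ is critical and $\alpha(F)=2a+2$. Now $d(F)=2d(B)-6>0$ by~\eqref{eq:seven}, and $\rho(F)=2\rho(B)-1<0$. This contradicts Proposition~\ref{pr:noncubic}.
\end{proof}

\section{Proof of Theorem~\ref{th:tech}}\label{sec:cubic}

Proposition~\ref{pr:noncubic} and~\eqref{eq:table} prove the theorem for noncubic graphs. Throughout this section, suppose that $G\in\GG$ is a critical cubic graph with $s(G)\le-1$.

\subsection{Reduction to girth at least $7$}

\begin{lemma}
$G$ is $3$-edge-connected.
\end{lemma}
\begin{proof}
Otherwise take $G_0$ and $G_1$ from Lemma~\ref{le:standard}(c). Subdivide one of the new edges of $G_0$ twice, and the new edge of $G_1$ four times. This gives critical graphs in $\GG$ with $d=3$ and $d=4$. By~\eqref{eq:table}, $s(G_0)\ge2-3$ and $s(G_1)\ge2-6$. Hence $s(G)=s(G_0)+s(G_1)+5\ge0$, a contradiction.
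\end{proof}

A \emph{piece} is a critical subgraph of $G$ that omits at least two vertices. Every piece $B$ has $d(B)=\partial_G(B)\ge3$, and so $s(B)\ge2$. If $d(B)\le4$, then $B$ is induced.

\begin{lemma}\label{le:three}
Every piece $B$ with $d(B)=3$ has $s(B)\ge3$.
\end{lemma}
\begin{proof}
Suppose that $s(B)=\rho(B)=2$. Let $P:=G-V(B)$, and let $p_1,p_2,p_3$ be the neighbors in $P$ of the three terminals. They are distinct by $3$-edge-connectivity. By Lemma~\ref{le:blocking}(a), any two terminals are avoided by a maximum independent set of $B$. So $\alpha(G)\ge\alpha(B)+\alpha(P-p_i)$, which gives $s(P-p_i)\le s(G)+3\le2$.

Since $d(P-p_i)=4$, it follows from~\eqref{eq:table} that $P-p_i$ has one part and no spare edge. So it is critical with $\rho=1$. It has minimum degree $2$, so the $p_i$ are pairwise nonadjacent. Its vertices of degree $2$ are the two other $p_j$ and the two neighbors of $p_i$ in $P$. By Lemma~\ref{le:few}(b) its threads are even, so these four vertices span a perfect matching. The neighbors of $p_i$ are nonadjacent, so each of them is adjacent to another $p_j$.

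Thus every vertex of $W:=N_P(\{p_1,p_2,p_3\})$ is adjacent to at least two of the $p_i$, and $|W|\in\{2,3\}$. If $|W|=2$, then $P-p_1$ is a $4$-cycle, which is not critical. So $W$ and the $p_i$ form a hexagon. The rest $P'$ of $P$ has odd order, so it is nonempty and $s(P')\ge2$. Adding $p_2$ and $p_3$ to a maximum independent set of $P'$ gives $s(P-p_1)\ge s(P')+26-25\ge3$, a contradiction.
\end{proof}

\begin{lemma}\label{le:four}
Let $B\ne K_2$ be a piece with $d(B)=4$ and $\rho(B)\le2$. Then its four terminals are independent, any three of them are blocking, and $\rho(B)=2$. Consequently, every piece has $s\ge3$.
\end{lemma}
\begin{proof}
Suppose that a maximum independent set of $B$ avoids three terminals. Let $p$ be the neighbor outside $B$ of the fourth, and let $R:=G-V(B)-p$. Then $s(G)\ge s(B)-5+s(R)$. As $R$ has odd order, one of its parts has odd $d$. So $s(R)\ge3$ by~\eqref{eq:table} and Lemma~\ref{le:three}, and $s(G)\ge0$, a contradiction.

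Hence any three terminals are blocking. By Lemma~\ref{le:blocking}(a), any two terminals are avoided by a maximum independent set, which must contain the other two. So the terminals are independent, and $\rho(B)=2$ by~\eqref{eq:seven} and Lemma~\ref{le:few}(b). The last assertion follows from~\eqref{eq:table}, Lemma~\ref{le:three} and $s(K_2)=3$.
\end{proof}

Every cubic graph has an even cycle. Let $2r$ be the length of a shortest one in $G$. The \emph{classes} of an even cycle are the two sides of its bipartition.

\begin{lemma}
$G$ has girth at least $7$; that is, $r\ge4$.
\end{lemma}
\begin{proof}
Suppose that $r\le3$. Let $X$ be a class of a shortest even cycle, and let $R:=G-N[X]$. Any two vertices of $X$, and any two of $N(X)$, are joined by a walk of length $2$ or $4$. So both sets are independent. If two vertices of $X$ have the same third neighbor, then $r=2$ and $s(G)\ge26-25+s(R)>0$. Otherwise $|N[X]|=3r$ and $d(R)=3r$, so $s(G)\ge s(R)-2r$. If $R$ has at least two parts, then $s(R)\ge6$ by Lemma~\ref{le:four}. If it has one part, then $s(R)\ge2r$ by~\eqref{eq:table}. In every case $s(G)\ge0$, a contradiction.
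\end{proof}

\subsection{The case of girth at least $7$}

\begin{lemma}\label{le:pieces}
Let $B$ be a piece.
\begin{enumerate}
\item[(a)] If $d(B)\le5$, then $\rho(B)\ge2$.
\item[(b)] If $d(B)=7$ and $\rho(B)=1$, then the first outcome of Lemma~\ref{le:few}(a) holds for every odd thread of $B$.
\item[(c)] If $d(B)=4$ and $B\ne K_2$, then $\rho(B)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from~\eqref{eq:seven} and Lemmas~\ref{le:few}(c) and~\ref{le:four}. It rules out the second outcome of Lemma~\ref{le:few}(a), which gives (b).

For (c), suppose that $\rho(B)=2$. Let $x$ be a terminal, and let $T$ be the set of the other three. By Lemma~\ref{le:four}, $\{x\}$ is a thread, and $T$ is independent and blocking. Reduce $\{x\}$ in $B$. The values of the parts add up to at most $2$. No part is tight or of type II. A part of type I or III contains all of $T$, by~\eqref{eq:seven} and (a). So there is a single part $B_1$. As $\partial_B(B_1)$ is even, it equals $4$. Hence $B_1=B-N[x]$ and $d(B_1)=7$. The two sides of~\eqref{eq:reduce} differ by a multiple of $13$, so they are equal here. Thus $\rho(B_1)=1$ and $\alpha(B_1)=\alpha(B)-1$. It follows that $T$ is blocking in $B_1$.

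The other four vertices of degree $2$ in $B_1$ are at distance $2$ from $x$ in $B$, so they are independent. Each thread of $B_1$ therefore alternates between these vertices and $T$. Since $4>3$, some odd thread has its ends outside $T$. By (b) it is a single vertex $u$, and $B_1-N[u]$ is critical with $\rho=0$ and $\alpha=\alpha(B_1)-1$. In this graph $T$ is still an independent blocking set of vertices of degree $2$. This contradicts Lemma~\ref{le:blocking}(b).
\end{proof}

\begin{lemma}\label{le:cycle}
Some shortest even cycle $C$ has a class $X$ such that $X$ is independent, $|N(X)|=2r$, and $N(X)$ spans at most one edge.
\end{lemma}
\begin{proof}
An \emph{ear} of a shortest even cycle $C$ is a path with both ends on $C$ and with no edge or internal vertex on $C$. It is \emph{short} if it has length at most $3$. By the girth, both arcs of $C$ between the ends of a short ear have length at least $4$.

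\medskip\noindent\textbf{Case 1: $r\ge5$.}
An ear of length at most $4$ and the shorter of its arcs form a cycle of length at most $r+4<2r$. So the length of such an ear differs in parity from those of its arcs.

Distinct short ears are vertex-disjoint. Otherwise they share an edge and diverge at some vertex $y\notin V(C)$. Then three paths of length at most $2$ lead from $y$ to $C$, and by the girth they share only $y$. For each path, add its length to the class ($0$ or $1$) of its end. Two of these sums have the same parity. The two corresponding paths form an ear of length at most $4$ with the same parity as its arcs, which is impossible.

Any two short ears \emph{cross}, meaning that their ends alternate on $C$. Otherwise we could substitute them for two disjoint arcs and obtain a shorter even cycle. Two crossing ears, together with either pair of opposite arcs between their ends, form an even cycle. If there were three short ears, three such cycles would cover $C$ once and each ear twice. Their total length would be at most $2r+18<6r$, which is impossible. Similarly, a chord and a second short ear would give two even cycles of total length at most $2r+8<4r$.

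So there are at most two short ears, and only one if there is a chord. The ends of an ear of length $1$ or $3$ lie in the same class, and those of an ear of length $2$ lie in different classes. If there is an ear of length $1$ or $3$, choose $X$ to avoid the ends of one such ear. Otherwise choose either class. Then $X$ is independent, and the third neighbors of its vertices are distinct and lie outside $C$. Different edges in $N(X)$ give different short ears, and those of length $3$ have their ends in $X$. Hence $N(X)$ spans at most one edge.

\medskip\noindent\textbf{Case 2: $r=4$.}
By the girth, a short ear has length $3$ and joins opposite vertices of $C$. If some opposite pair has no short ear, its class is as required. So suppose that every opposite pair on every $8$-cycle has one.

Write $C=v_0\dots v_7$, with indices modulo $8$. Let $w_i$ be the third neighbor of $v_i$, so that $w_iw_{i+4}$ is an edge. Let $x_i$ be the third neighbor of $w_i$. It is none of the $v_j$ or $w_j$, as there are no other short ears. The vertices $w_i$ and $w_{i+5}$ are opposite on the $8$-cycle
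\[
v_i\,w_i\,w_{i+4}\,v_{i+4}\,v_{i+5}\,w_{i+5}\,w_{i+1}\,v_{i+1},
\]
so $x_ix_{i+5}$ is an edge. This and the girth show that the $x_i$ are distinct. The $24$ named vertices span a cubic graph, which must be $G$. The vertices $v_i$ and $x_i$ with $i$ even, together with $w_1$ and $w_3$, form an independent set of size $10$. So $s(G)>0$, a contradiction.
\end{proof}

Fix $C$ and $X$ as in Lemma~\ref{le:cycle}. Let $q\in\{0,1\}$ be the number of edges in $N(X)$, and let $R:=G-N[X]$.

\begin{lemma}\label{le:components}
No component of $R$ is a $7$-cycle. If $q=1$, then no component of $R$ is $K_2$.
\end{lemma}
\begin{proof}
Let $D$ be the bipartite graph formed by $C$ and the $r$ pendant edges at $X$. Any two vertices of $N(X)$ are at even distance at most $r+2$ in $D$, with equality only for two leaves in opposite positions.

Suppose that a component $K$ is a $7$-cycle. By the girth, its vertices have seven distinct neighbors in $N(X)$. If two vertices are at distance $2$ on $K$, their neighbors are at distance at least $2r-4$ in $D$, by the choice of $r$. So each of the seven neighbors is at distance at least $2r-4$ from two others. This is impossible for $r\ge6$.

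For $r\le5$, one of the seven neighbors, say $z$, lies on $C$. If $r=5$, only one vertex of $N(X)$ is at distance at least $6$ from $z$, a contradiction. If $r=4$, the girth shows that adjacent vertices of $K$ also have neighbors at distance at least $4$ in $D$. So four vertices of $N(X)$ are at distance at least $4$ from $z$, whereas only three exist.

Finally, suppose that $q=1$ and that a component is $K_2$. Each of its vertices has two neighbors in $N(X)$, and so lies on an even cycle of length at most $r+4$. Hence $r=4$ and these two neighbors are opposite leaves. One pair of opposite leaves is joined by the edge in $N(X)$. So both vertices of the $K_2$ are adjacent to the other pair, which gives a triangle.
\end{proof}

We can now finish the proof. For a part $B$ of $R$, let $k(B)$ be the number of ends of spare edges in $B$. Let $\ell(B):=d(B)-k(B)$ be the number of edges from $B$ to $N(X)$, and put
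\[
\omega(B):=3s(B)-2\ell(B)=d(B)-9+3\rho(B)+2k(B).
\]
We have $\sum_B\ell(B)=3r-2q$ and $-1\ge s(G)\ge s(R)-2r$. Therefore
\begin{equation}\label{eq:omega}
\sum_B\omega(B)=3\bigl(s(R)-2r\bigr)+4q\in\{4q-3,\ 4q-6,\ \dots\}.
\end{equation}
By Lemmas~\ref{le:three} and~\ref{le:pieces}, every part other than $K_2$ with $d\le5$ has $\omega\ge2$. Using Proposition~\ref{pr:noncubic} and~\eqref{eq:seven}, we can list all parts with $\omega\le1$ by their triples $(d,\rho,k)$.
\[
\begin{array}{c|l}
\omega&(d,\rho,k)\\ \hline
-2&(7,0,0)\\
-1&(8,0,0)\\
0&(6,1,0),\ (9,0,0),\ (7,0,1)\\
1&(7,1,0),\ (10,0,0),\ (8,0,1),\ \text{or $K_2$ with $k=0$}
\end{array}
\]
A part with $k=0$ is a component of $R$, so Lemma~\ref{le:components} excludes $(7,0,0)$. If some part has $(d,\rho)$ equal to $(8,0)$, $(10,0)$ or $(7,1)$, then $r=4$. Indeed, such a part has an even cycle of length at most $8$, by Proposition~\ref{pr:noncubic} and Lemma~\ref{le:pieces}(b).

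Suppose that $(8,0,0)$ occurs, so that $r=4$. If $q=0$, it occurs only once, because $\sum_B\ell(B)=12$. Then $\sum_B\omega(B)\ge-1$, contrary to~\eqref{eq:omega}. If $q=1$, the rest of $R$ is left by exactly two edges of $G$, contrary to $3$-edge-connectivity.

So $\omega\ge0$ on all parts. By~\eqref{eq:omega}, $q=1$, one part $B$ has $\omega(B)=1$, and all others have $\omega=0$. By Lemma~\ref{le:components}, $B$ is not $K_2$. Hence $r=4$ and $\ell(B)\ge7$. The numbers $\ell$ add up to $10$, and every part with $\omega=0$ has $\ell\ge6$. So $B$ is the only part, and its triple is $(10,0,0)$. Proposition~\ref{pr:noncubic} gives $n(B)\le22$, and thus $n(G)\le34$. As $G$ is cubic of girth at least $7$, Theorem~\ref{th:small} gives $s(G)\ge0$. This contradiction proves Theorem~\ref{th:tech}. \qed

\section{If $5$-cycles are allowed}\label{sec:five}

\begin{proof}[Proof of Theorem~\ref{th:main}]
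The case $\tau(G)=0$ is Corollary~\ref{cor:main}. In general, the parts $B$ of $G$ satisfy $\sum_Bs(B)=s(G)$ and $\sum_B\tau(B)\le\tau(G)$. Since $G$ is connected, a cubic part can only be $G$ itself. It therefore suffices to show, for every critical triangle-free subcubic graph $B$, that $s(B)+\tau(B)\ge-2$ if $B$ is cubic, and $s(B)+\tau(B)\ge0$ otherwise. We may assume that $\tau(B)\ge1$.

Subdivide twice each edge of a minimum set meeting all $5$-cycles of $B$. This gives a noncubic critical graph $B^*\in\GG$ with
\[
s(B)+\tau(B)=\rho(B^*)+d(B)-3 .
\]
Proposition~\ref{pr:noncubic} settles the case $d(B)\ge3$. For the remaining cases we use the following observation.
\begin{equation}\label{eq:subdiv}
\parbox{0.82\textwidth}{Let $A$ be a $2$-connected triangle-free subcubic graph with $d(A)\le3$. If a noncubic critical graph $A^*\in\GG$ is obtained by subdividing some edges of $A$ twice, then $\rho(A^*)\ge1$.}
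\end{equation}
Indeed, otherwise Proposition~\ref{pr:noncubic} and~\eqref{eq:kappa} give $\kappa(A)=\kappa(A^*)\le-4$, contrary to Theorem~\ref{th:CGJ}. Applied to $B$, this settles the cases $d(B)=0$ and $d(B)=2$.

Finally, let $d(B)=1$, and suppose that $s(B)+\tau(B)<0$. Then $\rho(B^*)=1$ by~\eqref{eq:subdiv}. The vertex of degree $2$ of $B$ lies in an odd thread of $B^*$; reduce this thread. A tight part would be obtained from a $2$-connected subgraph $A$ of $B$ with $d(A)=3$ by subdividing some edges twice, which~\eqref{eq:subdiv} excludes. So there is a single part, of type I, and $n(B^*)-5d(B^*)\le-2-8$. By~\eqref{eq:kappa}, $\kappa(B)=\kappa(B^*)\le-2$. Hence $B$ is $F_{11}$, which has $s=-3$, or one of $F_{19}^{(1)}$ and $F_{19}^{(2)}$, which have $s=-4$. Lemma~\ref{le:forbidden} now gives $s(B)+\tau(B)\ge0$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

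The ratio $\frac5{13}$ and the coefficient of $\tau$ in Theorem~\ref{th:main} are optimal, but we have not determined the best additive constant for cubic graphs with $\tau>0$. The graph $F_{14}^{(1)}$ has $13\alpha=5n-\tau-1$, so the $2$ in Theorem~\ref{th:main} could at best be replaced by $1$.

For large connected graphs, a ratio above $\frac5{13}$ may hold. Pedersen, Rautenbach and Regen~\cite{PRR} conjectured that every connected graph in $\GG$ satisfies $\alpha\ge\frac19(5n-m-1)$. For cubic graphs this is $\frac1{18}(7n-2)$, which equals $\frac5{13}n$ at $n=26$ and is larger beyond. Corollary~\ref{cor:main} confirms what the conjecture predicts for the minimum independence ratio, but our argument does not prove the conjecture itself.

Nor does the argument apply to weighted independent sets. In particular, it does not settle the conjecture of~\cite{CGJ} that the graphs covered by Theorem~\ref{th:CGJ} have fractional chromatic number at most $\frac83$. Dvo\v r\'ak, Lidick\'y and Postle~\cite{DLP} proved the bound $\frac{11}4$ for them. Corollary~\ref{cor:main} suggests a companion question: does every graph in $\GG$ have fractional chromatic number at most $\frac{13}5$?

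\end{document}
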